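\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand\C{\mathbb C}
\newcommand\N{\mathbb N}
\newcommand\PP{\mathbb P}
\newcommand\calI{\mathcal I}
\newcommand\calO{\mathcal O}
\DeclareMathOperator{\NL}{NL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dv}{div}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The Laplacian of the inner rates: a proof by residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belotto da Silva, Fantini, and Pichon computed the Laplacian of the inner rate function of an isolated complex surface singularity on the dual graph of any good resolution that factors through the blowup of the maximal ideal. We give a short proof of their formula, in the same generality and starting from the metric definition of the inner rates. The rates are obtained from an elementary length estimate in a bidisc. The terms of the formula then appear as the zeros and poles of a single differential on an exceptional curve.
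\end{abstract}

\maketitle

\section{Introduction}

Let $(X,0)\subset(\C^n,0)$ be a complex surface germ with an isolated singularity. The \emph{inner distance} between two points of $X$ is the infimum of the lengths of the paths joining them in $X$. Take a component $E_v$ of the exceptional divisor of a sufficiently high resolution, and two discs transverse to $E_v$ at distinct general points. On the sphere of radius $\epsilon$, the images of these discs lie at an inner distance of order $\epsilon^{q_v}$. The exponent $q_v$ is the \emph{inner rate} of $E_v$.

Finitely many inner rates enter the bilipschitz classification of Birbrair, Neumann, and Pichon \cite{BNP}. The whole family was studied by Belotto da Silva, Fantini, and Pichon, who showed that it is governed by finitely many integers.

\begin{introtheorem}[\cite{BFP}]\label{thm:A}
Let $\pi$ be a good resolution of $(X,0)$ that factors through the blowup of the maximal ideal and the Nash transform. All the inner rates of $(X,0)$ can be computed from the dual graph $\Gamma_\pi$, weighted by genera and self-intersections, and from the numbers $l_v$ and $p_v$ of branches of a generic hyperplane section and of a generic polar curve that meet each component $E_v$.
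\end{introtheorem}

This follows from their main theorem. Let $m_v$ be the multiplicity of $E_v$, and give an edge $[v,w]$ of $\Gamma_\pi$ the length $1/(m_vm_w)$. The inner rates then define a piecewise linear function $\calI_X$ on $\Gamma_\pi$. Its Laplacian is expressed through the canonical divisor $K_{\Gamma_\pi}$ of the graph, the divisors $L=\sum m_vl_v[v]$ and $P=\sum m_vp_v[v]$ on the non-archimedean link of $(X,0)$, and the retraction $r_\pi$ of this link onto $\Gamma_\pi$.

\begin{introtheorem}[{\cite[Theorem 4.3]{BFP}}]\label{thm:B}
For every good resolution $\pi$ of $(X,0)$ that factors through the blowup of the maximal ideal,
\[
\Delta_{\Gamma_\pi}(\calI_X)=K_{\Gamma_\pi}+2L-(r_\pi)_*P.
\]
\end{introtheorem}

The purpose of this paper is to give a short proof of Theorem~\ref{thm:B}. Let $h$ and $h'$ be generic linear forms, and let $a_v-1$ be the order of $dh\wedge dh'$ along $E_v$. We first show that $q_v=a_v/m_v-1$, by estimating the length a path needs in order to leave a small box. We then consider the residue
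\[
\eta=\operatorname{Res}_{E_v}\frac{(dh\wedge dh')^{\otimes m_v}}{h^{a_v}},
\]
a meromorphic $m_v$-differential on $E_v$. Its orders at the double points of the exceptional divisor are the slopes of $\calI_X$ at $v$, each decreased by $m_v$. Its other zeros and poles account for $(r_\pi)_*P$ and $2L$. Theorem~\ref{thm:B} says that the degree of $\eta$ is $m_v(2g_v-2)$, where $g_v$ is the genus of $E_v$.

\smallskip
\begin{center}$\diamond$\end{center}
\smallskip

We know of two earlier proofs. The one in \cite{BFP} lifts the formula from $\C^2$ along a generic projection, using adapted resolutions, local degrees, and the screw numbers of a monodromy. The shorter one, and the work closest to ours, is due to Cherik \cite{Che}, who treats more generally any finite morphism $(X,0)\to(\C^2,0)$. He attaches rates to the morphism through the contact orders of image curves in $\C^2$, relates them to a canonical divisor of the resolution, and obtains by adjunction a linear system involving the intersection matrix. To reach the Laplacian formula, this system is then translated into a statement about a function on the graph. The rates of a generic projection must also be identified with the metric rates of $X$. This comparison is supplied by \cite[Lemma 3.2]{BFP}, which rests on the bound for the local bilipschitz constant of a projection from \cite{BNP}, or by a relative version for Milnor fibers proved in \cite{Che}.

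The idea of using the divisor of $dh\wedge dh'$ is Cherik's, and computing the degree of $\eta$ is a form of adjunction. What we gain is that the steps surrounding this idea disappear. Lengths are measured on $X$ itself and no curve is projected to $\C^2$, so there is no auxiliary family of rates and no comparison theorem. The slopes are read directly on $\eta$, so there is no linear system to translate. The count takes place on the given graph, even when the polar curves have base points, so no induction on blowups is needed to descend the formula from a larger graph, as is done in \cite{BFP}.

Three other ingredients have a history. The equality $q_v=a_v/m_v-1$ was anticipated in \cite{BFP}, is implicit in \cite{Che}, and was deduced from the latter by Ratajczak \cite[Section 4]{Rat}; we contribute only its direct proof. The form of the metric in Lemma~\ref{lem:local} is the easiest case of the normal form of Hsiang and Pati \cite{HP}. Finally, reading slopes as orders of vanishing on a residual curve is a standard method for Berkovich curves: see \cite[Theorem 5.15]{BPR} for functions, \cite{TT} for differential forms, and \cite{BN} for an analogous Laplacian formula. None of the results mentioned so far is assumed below.

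\smallskip
\begin{center}$\diamond$\end{center}
\smallskip

Section~\ref{sec:prelim} recalls the definitions. In Section~\ref{sec:rates} we compute the inner rate function, and in Section~\ref{sec:laplacian} we prove Theorem~\ref{thm:B}. Theorem~\ref{thm:A} is deduced in Section~\ref{sec:applications}. The singularity $A_2$ serves as a running example.

\section{Preliminaries}\label{sec:prelim}

We write $z=(z_1,\dots,z_n)$ for the coordinates of $\C^n$, and use the same symbol for a function or form and for its pullbacks. The germ $(X,0)$ need not be normal.

\subsection{Resolutions}
From now on, a \emph{resolution} is a good resolution $\pi\colon X_\pi\to X$ that factors through the blowup of the maximal ideal. Thus $E=\pi^{-1}(0)$ is a simple normal crossing divisor, $\pi$ identifies $X_\pi\smallsetminus E$ with $X\smallsetminus\{0\}$, and
\begin{equation}\label{eq:max}
(z_1,\dots,z_n)\,\calO_{X_\pi}=\calO_{X_\pi}\big(-\textstyle\sum m_vE_v\big),
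\end{equation}
where the $E_v$ are the components of $E$. Let $\check E_v$ be the complement in $E_v$ of the double points of $E$. A \emph{curvette} of $E_v$ is a smooth curve germ transverse to $E_v$ at a point of $\check E_v$. We set
\[
a_v=1+\min_{i,j}\,\ord_{E_v}(dz_i\wedge dz_j).
\]
This is the Mather log discrepancy of $E_v$. Both $m_v$ and $a_v$ are computed at a general point of $E_v$, so further blowups do not affect them.

We call $\pi$ a \emph{Nash resolution} if it also factors through the Nash transform, that is, if the Gauss map $p\mapsto T_pX$ extends holomorphically to $X_\pi$. Any resolution becomes a Nash resolution after finitely many point blowups. The forms $dz_i\wedge dz_j$ are the Pl\"ucker coordinates of the Gauss map and have no common zero outside $E$. Hence, on a Nash resolution,
\begin{equation}\label{eq:nash}
\text{the forms } dz_i\wedge dz_j \text{ generate } \Omega^2_{X_\pi}\big(-\textstyle\sum(a_v-1)E_v\big).
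\end{equation}

\subsection{Dual graphs in the non-archimedean link}\label{subsec:graphs}
The non-archimedean link $\NL(X,0)$ is the space of semivaluations of $\widehat{\calO}_{X,0}$ that are trivial on $\C$ and take the value $1$ on the maximal ideal. We need only the following standard description of the dual graphs it contains; see \cite[Chapter 6]{FJ} and \cite[Section 2]{GR}.

The vertices of $\Gamma_\pi$ are the \emph{divisorial} valuations $v=\ord_{E_v}/m_v$. Each double point $p\in E_v\cap E_w$ gives an edge. If $(x,y)$ are coordinates at $p$ with $E_v=\{x=0\}$ and $E_w=\{y=0\}$, the point of this edge at distance $t$ from $v$ is the monomial valuation $v_t$ with
\begin{equation}\label{eq:edge}
v_t(x)=\frac1{m_v}-m_wt,\qquad v_t(y)=m_vt,\qquad 0\le t\le\frac1{m_vm_w}.
\end{equation}
Its value on a power series is the least of its values on the monomials that occur.

The retraction $r_\pi\colon\NL(X,0)\to\Gamma_\pi$ sends $u$ to the vertex $v$ if the center of $u$ on $X_\pi$ is $E_v$ or a point of $\check E_v$. If the center is the double point $p$, it sends $u$ to the interior point $v_t$ of the edge that agrees with $u$ on $x$ and $y$; here $t$ is rational when $u$ is divisorial.

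Blowing up a double point subdivides its edge, and changes neither the metric nor the retraction. The point $v_t$ is divisorial exactly when $t$ is rational, and then finitely many such blowups turn it into a vertex.

\subsection{Generic projections}\label{subsec:generic}
Let $(h,h')$ be a pair of linear forms on $\C^n$ and put $\omega=dh\wedge dh'$. Let $H=X\cap\{h=0\}$ be the hyperplane section, and let $\Pi$ be the polar curve, the closure of the zero set of $\omega$ in $X\smallsetminus\{0\}$. A star denotes a strict transform. Given a Nash resolution, for generic $(h,h')$ we have
\begin{equation}\label{eq:div}
\dv(h)=\sum m_vE_v+H^*,\qquad \dv(\omega)=\sum(a_v-1)E_v+\Pi^*,
\end{equation}
and each of $H^*$ and $\Pi^*$ is a reduced disjoint union of curvettes.

Indeed, by \eqref{eq:max} and \eqref{eq:nash}, the divisors left after subtracting the two sums are the pullbacks of a hyperplane under $[z]\colon X_\pi\to\PP^{n-1}$ and of a Schubert hypersurface under the Gauss map. One then applies to each $E_v$ the Bertini--Kleiman theorem \cite{Kle}: given a morphism from a smooth complex curve to a homogeneous variety, a general translate of a reduced hypersurface pulls back to a reduced divisor that avoids any prescribed finite set.

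Let $l_v$ and $p_v$ be the numbers of curvettes of $E_v$ in $H^*$ and in $\Pi^*$. The divisors
\[
L=\sum m_vl_v[v]\qquad\text{and}\qquad P=\sum m_vp_v[v]
\]
on $\NL(X,0)$ do not depend on the Nash resolution, because the generic curves avoid the center of any further blowup. The equalities \eqref{eq:div} descend to every resolution dominated by the given one. The assertions about $H^*$ use only \eqref{eq:max}, so they hold on every resolution. In particular, $L$ is supported on the vertices of every $\Gamma_\pi$.

\subsection{Divisors on the dual graph}
The \emph{Laplacian} $\Delta_{\Gamma_\pi}(F)$ of a continuous piecewise linear function $F$ with integral slopes is the divisor whose coefficient at a point is the sum of the outgoing slopes of $F$ there. The \emph{canonical divisor} is
\[
K_{\Gamma_\pi}=\sum m_v\big(\val(v)+2g_v-2\big)[v],
\]
where $v$ runs over the vertices and $\val(v)$ is the number of double points of $E$ on $E_v$. Blowing up a double point does not change it, since the new vertex has valency two and genus zero. Finally, $(r_\pi)_*P=\sum m_up_u[r_\pi(u)]$.

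\section{The inner rate function}\label{sec:rates}

We write $A\asymp B$ if each of $A$ and $B$ is bounded by a constant multiple of the other. In the next two statements, $E_v$ is a component of a Nash resolution, and
\[
m=m_v,\qquad b=a_v-m_v.
\]

\begin{lemma}\label{lem:local}
Let $\gamma^*$ be a curvette of $E_v$ at $p$. There is a coordinate bidisc $U=\{|x|,|y|\le\delta\}$ centered at $p$, in which $E=\{x=0\}$ and $\gamma^*=\{y=0\}$, such that uniformly on $U$
\begin{equation}\label{eq:metric}
\|z\|\asymp|x|^m\qquad\text{and}\qquad\|dz\|\asymp|x|^{m-1}|dx|+|x|^b|dy|.
\end{equation}
Moreover $b\ge m$, and if $l_v\ne0$ then $b=m$, that is, $a_v=2m_v$.
\end{lemma}

\begin{proof}
By \eqref{eq:max}, one of the coordinates, say $z_1$, equals $x^m$ for a suitable local equation $x$ of $E_v$, and $x^m$ divides every $z_i$. This gives the first estimate. Let $y$ be an equation of $\gamma^*$. Then
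\[
dz_i=A_i\,dz_1+B_i\,dy,
\]
where $A_i$ is holomorphic and $B_i=\partial z_i/\partial y$ is divisible by $x^m$. So the forms $dz_i\wedge dz_j$ are combinations of the forms $dz_1\wedge dz_i=mx^{m-1}B_i\,dx\wedge dy$, and \eqref{eq:nash} gives $(B_1,\dots,B_n)=(x^b)$. Hence $b\ge m$, and the $dz_i$ generate the same module as $x^{m-1}dx$ and $x^bdy$. Each set of generators is expressed through the other with coefficients that are bounded near $p$, which gives the second estimate.

If $b>m$, then $\partial(z_i/z_1)/\partial y=B_i/x^m$ vanishes on $E_v$ for all $i$. The map $[z]\colon E_v\to\PP^{n-1}$ is then constant, so a generic hyperplane misses its image and $l_v=0$.
\end{proof}

Let $d_X$ be the inner distance, and let $S_\epsilon\subset\C^n$ be the sphere of radius $\epsilon$ about $0$.

\begin{proposition}\label{prop:rate}
Let $\gamma$ and $\tilde\gamma$ be the images in $X$ of two curvettes meeting $E_v$ at distinct points. Then, as $\epsilon\to0$,
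\[
d_X(\gamma\cap S_\epsilon,\tilde\gamma\cap S_\epsilon)\asymp\epsilon^{q_v},\qquad\text{where}\quad q_v=\frac bm=\frac{a_v}{m_v}-1.
\]
\end{proposition}

The exponent in this estimate is, by definition, the \emph{inner rate} of $v$. The proposition shows in particular that it exists and depends only on $v$.

\begin{proof}
\emph{Lower bound.} Take the bidisc $U$ of Lemma~\ref{lem:local} for $\gamma^*$, small enough to miss $\tilde\gamma^*$. A point of $\gamma\cap S_\epsilon$ has coordinates $(x_0,0)$ with $|x_0|^m\asymp\epsilon$. The box
\[
Q=\big\{|x-x_0|\le|x_0|/2,\ |y|\le\delta\big\}\subset U\smallsetminus E
\]
is a compact neighborhood of this point in $X$, disjoint from $\tilde\gamma$. A path in $X$ from $(x_0,0)$ to $\tilde\gamma$ must therefore reach the boundary of $Q$. When it first does, either $x$ has moved by $|x_0|/2$ or $y$ has moved by $\delta$. Since $|x|\asymp|x_0|$ on $Q$, by \eqref{eq:metric} its length is at least a positive constant times
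\[
\min\big(|x_0|^m,|x_0|^b\big)=|x_0|^b\asymp\epsilon^{q_v}.
\]

\emph{Upper bound.} We show that, for any two curvettes of $E_v$, each point of $\gamma\cap S_\epsilon$ is joined to $\tilde\gamma\cap S_\epsilon$ by a path of length $O(\epsilon^{q_v})$. This relation between curvettes is transitive and $\check E_v$ is connected, so we may assume that both meet $E_v$ in the interior of one bidisc $U$ as in Lemma~\ref{lem:local}. They are then graphs $y=\phi(x)$ and $y=\tilde\phi(x)$.

Starting from a point $(x_0,\phi(x_0))$ of $S_\epsilon$, follow the straight segment to $(x_0,\tilde\phi(x_0))$. By \eqref{eq:metric} its length is $O(|x_0|^b)=O(\epsilon^{q_v})$, so it ends at a point of $\tilde\gamma$ with $\|z\|=\epsilon+O(\epsilon^{q_v})$. On $\tilde\gamma$ we have $z=cx^m+O(x^{m+1})$ with $c\in\C^n\smallsetminus\{0\}$. Along the rays $\arg x=\text{const}$, the angle between $z$ and its velocity thus tends to $0$ uniformly as $x\to0$, and so $\|z\|$ varies at least half as fast as arc length. Following such a ray, we return to $S_\epsilon$ within a further length $O(\epsilon^{q_v})$.
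\end{proof}

Now let $\pi$ be any resolution, and let $p\in E_v\cap E_w$ be a double point, with coordinates as in \eqref{eq:edge}. Write
\[
dz_i\wedge dz_j=f_{ij}\,\frac{dx}x\wedge\frac{dy}y,
\]
and let $N\subset\N^2$ be the set of exponents of the monomials that occur in some $f_{ij}$. By the definition of $a_v$, the lexicographically least element of $N$ has the form $(a_v,\beta_p)$.

\begin{lemma}\label{lem:slope}
The inner rates of the divisorial points of $\Gamma_\pi$ extend uniquely to a continuous function $\calI_X$ on $\Gamma_\pi$. It is piecewise linear, with integral slopes and with corners only at divisorial points. Its outgoing slope at $v$ along the edge of $p$ is
\[
s_p=m_v\beta_p-a_vm_w.
\]
\end{lemma}

\begin{proof}
Let $u=v_t$ with $t$ rational, so that $E_u$ is obtained by blowing up double points. The form $\frac{dx}x\wedge\frac{dy}y$ is invariant under the substitutions $(x,y)\mapsto(x,xy)$ and $(x,y)\mapsto(xy,y)$, hence has a simple pole along $E_u$. Therefore $a_u=\min\ord_{E_u}(f_{ij})=m_u\min u(f_{ij})$. By Proposition~\ref{prop:rate} and \eqref{eq:edge},
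\[
q_{v_t}+1=\min_{(\alpha,\beta)\in N}\Big(\frac\alpha{m_v}+(m_v\beta-\alpha m_w)\,t\Big).
\]
Only the finitely many elements of $N$ that are minimal for the product order matter. For small $t$ the minimum is attained at $(a_v,\beta_p)$. All the assertions follow.
\end{proof}

By uniqueness, $\calI_X$ is the restriction to $\Gamma_\pi$ of the inner rate function of \cite{BFP}.

\begin{example}\label{ex:A2}
The minimal resolution of the singularity $A_2=\{z_1z_2=z_3^3\}$ has two rational components $E_v$ and $E_w$ of multiplicity one. At their common point $z=(x^2y,xy^2,xy)$, so $N=\{(2,3),(3,2),(3,3)\}$ and $\calI_X(v_t)=\min(1+t,2-t)$. Thus $\Delta_{\Gamma_\pi}(\calI_X)=[v]+[w]-2[u]$, where $u$ is the midpoint of the edge.
\end{example}

\section{The Laplacian formula}\label{sec:laplacian}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Both sides of the formula are supported on divisorial points of $\Gamma_\pi$, and neither changes when a double point is blown up. It is therefore enough to compare their coefficients at a vertex $v$. Put $m=m_v$ and $a=a_v$. Fix a Nash resolution $\pi'$ dominating $\pi$, and choose $(h,h')$ generic for $\pi$ and $\pi'$ as in Section~\ref{subsec:generic}. At each double point $p\in E_v$, write $\omega=f\,\frac{dx}x\wedge\frac{dy}y$. The coefficient of $x^ay^{\beta_p}$ in $f$ is a nonzero bilinear form in $(h,h')$, so we may also assume that it does not vanish.

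By \eqref{eq:div}, the order of $\omega^{\otimes m}/h^a$ along $E_v$ is $m(a-1)-am=-m$. In any coordinates on $X_\pi$ with $E_v=\{x=0\}$, we can thus write
\[
\frac{\omega^{\otimes m}}{h^a}=F(x,y)\Big(\frac{dx}x\wedge dy\Big)^{\otimes m}
\qquad\text{and set}\qquad
\eta=F(0,y)\,dy^{\otimes m},
\]
where $F$ is meromorphic of order zero along $E_v$. Passing to other such coordinates $(x',y')$ multiplies $\frac{dx}x\wedge dy$ by a unit whose restriction to $E_v$ is $dy'/dy$. Hence $\eta$ is a well defined nonzero meromorphic $m$-differential on $E_v$, and
\begin{equation}\label{eq:degree}
\sum_{p\in E_v}\ord_p\eta=m(2g_v-2).
\end{equation}
We compute the left-hand side.

\smallskip
\emph{Double points.} At $p\in E_v\cap E_w$, the function $h$ is a unit times $x^my^{m_w}$, and $(f/x^a)|_{x=0}$ has order $\beta_p$ in $y$. By Lemma~\ref{lem:slope},
\[
\ord_p\eta=m(\beta_p-1)-am_w=s_p-m.
\]
Together, the double points contribute $\Delta_{\Gamma_\pi}(\calI_X)(v)-m\val(v)$.

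\smallskip
\emph{Other points.} At $p\in\check E_v$, the equalities \eqref{eq:div} give
\[
\ord_p\eta=m\,(\Pi^*\cdot E_v)_p-a\,(H^*\cdot E_v)_p.
\]
The terms $a\,(H^*\cdot E_v)_p$ add up to $al_v$. By Lemma~\ref{lem:local}, this equals $2ml_v=2L(v)$.

To add up the remaining terms, let $C$ be a branch of $\Pi$. On $X_{\pi'}$ it is a curvette of some $E_u$. The map $X_{\pi'}\to X_\pi$ either contracts $E_u$ to the center of $u$ or is an isomorphism near $\check E_u$. So the strict transform $C^*\subset X_\pi$ meets $\check E_v$ exactly when $r_\pi(u)=v$. In that case $m\,(C^*\cdot E_v)=m_u$, because by \eqref{eq:max} both numbers are the least order of the $z_i$ on the normalization of $C$. Consequently
\[
\sum_{p\in\check E_v}m\,(\Pi^*\cdot E_v)_p=\sum_{r_\pi(u)=v}m_up_u=\big((r_\pi)_*P\big)(v).
\]

\smallskip
Equation \eqref{eq:degree} now reads
\[
\Delta_{\Gamma_\pi}(\calI_X)(v)-m\val(v)+\big((r_\pi)_*P\big)(v)-2L(v)=m(2g_v-2),
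\]
which is the required equality at $v$.
\end{proof}

\begin{example}
In Example~\ref{ex:A2} we have
\[
h=xy(\lambda_1x+\lambda_2y+\lambda_3),\qquad
\omega=x^2y^2(\mu_1x+\mu_2y+\mu_3xy)\,\frac{dx}x\wedge\frac{dy}y,
\]
with nonzero constants $\lambda_i$ and $\mu_i$. On $E_v$ this gives $\eta=\mu_2\,dy/(\lambda_2y+\lambda_3)^2$. The order $0$ at $y=0$ corresponds to the slope $1$, and the double pole to the term $2L(v)$. The polar curve passes through the double point and becomes a curvette of $E_u$ after one blowup. Thus $P=2[u]$ and $L=[v]+[w]=-K_{\Gamma_\pi}$, in agreement with the theorem.
\end{example}

\section{Application: determination of the inner rates}\label{sec:applications}

If $\pi$ is a Nash resolution, then $P$ is supported on the vertices of $\Gamma_\pi$. Theorem~\ref{thm:B} then says that $\calI_X$ is linear on every edge and that, at every vertex,
\begin{equation}\label{eq:vertex}
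\Delta_{\Gamma_\pi}(\calI_X)(v)=m_v\big(2l_v-p_v-\chi(\check E_v)\big).
\end{equation}
This is the version stated in the introduction of \cite{BFP}.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Since $\dv(h)\cdot E_v=0$, we have $\sum_wm_w\,E_w\cdot E_v=-l_v$ for all $v$. The intersection matrix is negative definite, so these equations determine the $m_v$. They also show that every connected component of $\Gamma_\pi$ has a vertex with $l_v\ne0$. At such a vertex $q_v=1$, by Lemma~\ref{lem:local} and Proposition~\ref{prop:rate}. By the maximum principle, the difference of two functions with the same Laplacian is locally constant. Hence \eqref{eq:vertex} determines $q_v$, and therefore $a_v$, at all the vertices.

Every other exceptional component is reached from $X_\pi$ by point blowups, each of which yields again a Nash resolution. By \eqref{eq:max} and \eqref{eq:nash}, the new component $E_u$ has $(m_u,a_u)=(m_v,a_v+1)$ if the center lies on $\check E_v$, and $(m_u,a_u)=(m_v+m_w,a_v+a_w)$ if it lies on $E_v\cap E_w$. This determines $q_u=a_u/m_u-1$.
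\end{proof}

\end{document}
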